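\documentclass[twoside,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\p}{\partial_x}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\sc A Short Proof of Global Existence for a One-Dimensional Gas with Temperature-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhao proved that the one-dimensional Navier--Stokes system for an ideal polytropic gas, with viscosity and heat conductivity proportional to $h(v)\theta^\alpha$, has a global smooth solution for large initial data when $|\alpha|$ is small, and that this solution tends to equilibrium. We give a short proof of their theorem. The main step is to change the weight $1/\theta$ in the entropy identity at low and high temperatures. The resulting estimate bounds the specific volume before any bound on the temperature is known. Both bounds on the temperature then follow from the $H^1$ estimate, uniformly in time. The proof needs no separate $L^2$ estimate of the temperature, no maximum principle, and only one continuity argument. It also removes one of the two hypotheses on $h$.

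\bigbreak
{\bf Keywords:} Compressible Navier--Stokes system; Temperature-dependent viscosity; Large initial data; Modified entropy

\bigbreak
{\bf Mathematics Subject Classification:} 35Q35 (35B40, 76N10)
\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, the flow of a viscous, heat-conducting gas on the line is governed by
\begin{equation}\label{NS}
\left\{
\begin{aligned}
v_t-u_x&=0,\\
u_t+P_x&=\left[\frac{\mu u_x}{v}\right]_x,\\
\left[e+\frac{u^2}{2}\right]_t+(uP)_x&=\left[\frac{\kappa\theta_x}{v}+\frac{\mu uu_x}{v}\right]_x.
\end{aligned}
\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$, and the temperature $\theta>0$. The gas is ideal and polytropic with adiabatic exponent $\gamma>1$, so that
\begin{equation}\label{ideal}
P=\frac{\theta}{v},\qquad e=c_v\theta,\qquad c_v=\frac1{\gamma-1}.
\end{equation}
We prescribe
\begin{equation}\label{initial}
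(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0),\qquad
\lim_{x\to\pm\infty}(v_0,u_0,\theta_0)(x)=(1,0,1).
\end{equation}
Kinetic theory predicts that the viscosity $\mu$ and the heat conductivity $\kappa$ vary with the temperature \cite{CC}, and this is the case of interest here.

For large data, the difficulty is to keep $v$ and $\theta$ away from zero and infinity. When $\mu$ and $\kappa$ are constant, Kazhikhov and Shelukhin \cite{KS,K82} did this on finite time intervals by means of a representation formula for $v$. On the line, bounds that are uniform in time were found by Jiang \cite{J99} for $v$ and by Li and Liang \cite{LL} for $\theta$. When $\mu=\mu(v)$, one can use instead the identity of Kanel$'$ \cite{Kanel},
\begin{equation}\label{kanel-id}
\left[\frac{\mu(v)v_x}{v}\right]_t=u_t+P_x.
\end{equation}
If $\mu$ also depends on $\theta$, this identity acquires an error term. Liu, Yang, Zhao, and Zou \cite{LYZZ} controlled it for $\gamma$ close to $1$. Wang and Zhao \cite{WZ} controlled it for every $\gamma>1$ when
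\begin{equation}\label{transport}
\mu=\tilde\mu h(v)\theta^\alpha,\qquad \kappa=\tilde\kappa h(v)\theta^\alpha
\end{equation}
and $|\alpha|$ is small. Here $\tilde\mu,\tilde\kappa>0$ are constants, and $h$ is a smooth function such that, for some constant $K>0$,
\begin{equation}\label{h}
Kh(v)\ge v^{\ell_1}+v^{-\ell_2}\qquad\text{for all }v>0.
\end{equation}
They assumed in addition that $h'(v)^2v\le Kh(v)^3$.

Later work has treated $\mu=\tilde\mu\theta^\alpha$ and $\kappa=\tilde\kappa\theta^\beta$. See Li and Xu \cite{LX} for $\alpha=0$. For small $\alpha\ge0$, see Sun, Zhang, and Zhao \cite{SZZ} on an interval, and Dong and Guo \cite{DG} and Wang and Zhang \cite{WZh} on unbounded domains. These results do not include coefficients satisfying \eqref{h}. The proofs in \cite{LX,WZh} start from a representation formula for $v$ and, for small $\beta$, go through the temperature estimate of \cite{LL}.

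The purpose of this paper is to give a simpler proof of the theorem of Wang and Zhao. With
\begin{equation}\label{H}
H(w):=\sup_{w\le\sigma\le w^{-1}}\left|\left(h(\sigma),h'(\sigma),h''(\sigma),h'''(\sigma)\right)\right|,
\qquad 0<w\le1,
\end{equation}
it reads as follows.

\begin{theorem}\label{thm}
Let $\mu$ and $\kappa$ be given by \eqref{transport}--\eqref{h} with $\ell_1,\ell_2\ge1$. Let $\Pi_0,V_0>0$, and suppose that
\begin{equation}\label{data}
\|(v_0-1,u_0,\theta_0-1)\|_{H^3(\R)}\le\Pi_0,\qquad
V_0\le v_0\le V_0^{-1},\qquad \theta_0\ge V_0.
\end{equation}
There are $C_0>0$, depending only on $\Pi_0$, $V_0$, $H(V_0)$, and $\epsilon_0>0$, depending only on $\Pi_0$, $V_0$, $H(C_0)$, with the following property. If $|\alpha|\le\epsilon_0$, then \eqref{NS}--\eqref{initial} has a unique solution such that
\begin{gather}
(v-1,u,\theta-1)\in C([0,\infty);H^3(\R)),\label{thm1}\\
v_x\in L^2(0,\infty;H^2(\R)),\qquad (u_x,\theta_x)\in L^2(0,\infty;H^3(\R)),\label{thm2}\\
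\inf_{[0,\infty)\times\R}\min\{v,\theta\}>0,\qquad
\sup_{[0,\infty)\times\R}\max\{v,\theta\}<\infty.\label{thm3}
\end{gather}
This solution satisfies
\begin{equation}\label{thm4}
\lim_{t\to\infty}\sup_{x\in\R}|(v-1,u,\theta-1)(t,x)|=0.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{WZ}, with the same dependence of the constants, but without the hypothesis $h'(v)^2v\le Kh(v)^3$. For example, $h(v)=(v+v^{-1})(2+\sin \mathrm{e}^v)$ is now allowed. The parameters $\gamma,\tilde\mu,\tilde\kappa,K$ are fixed throughout, and all constants may depend on them.
\end{remark}

\begin{remark}
Apart from elementary inequalities, we quote only local well-posedness (Lemma \ref{local}) and Moser's calculus inequalities \eqref{moser}.
\end{remark}

Let us compare the two proofs. In \cite{WZ}, the entropy estimate and \eqref{kanel-id} bound $v$ only in terms of $\sup\theta$. The loop is closed by the $L^2$ estimate of Li and Liang, which couples three identities obtained with the multipliers $(\theta-2)_+$, $u(\theta-2)_+$, and $u^3$. The maximum principle gives a lower bound for $\theta$ that deteriorates in time. A continuation argument in six steps is then needed to keep the range of $\alpha$ from shrinking.

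We replace these steps by one estimate. The entropy identity comes from multiplying the temperature equation by $1-1/\theta$. We multiply by $1-m(\theta)$ instead, with a weight $m$ that has three properties.
\begin{itemize}
\item[(i)] It equals $1/\theta$ on $[\frac12,4]$. The new error term therefore lives where $\theta$ is far from $1$, and there the ordinary entropy dissipation controls it.
\item[(ii)] It satisfies $m\ge\frac16$ and $-m'\ge\frac1{12}\theta^{-3/2}$. This gives enough dissipation to close Kanel$'$'s estimate with no reference to $\sup\theta$.
\item[(iii)] It grows like $\theta^{-3}$ at zero. The modified entropy then controls the integral of $\theta^{-2}$ over the cold region, so that an $L^2$ bound on $\theta_x$ bounds $\theta$ from below.
\end{itemize}
All four pointwise bounds are thus uniform in time from the start. One estimate at third order and an ordinary continuity argument finish the proof.

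Several ingredients are borrowed. Treating the dependence on $\theta$ as a perturbation for small $|\alpha|$ is the idea of \cite{WZ}. The use of \eqref{kanel-id} and of inequality \eqref{kanel} goes back to \cite{Kanel}. Comparing powers of $\sup\theta$ in the $H^1$ estimate is as in \cite{LL,WZ}. Testing the temperature equation with a nonlinear function of $\theta$ is classical; see for instance \cite{F}. The closest precedent we know for our weight is in Li and Xu \cite[Section 2]{LX}. For constant viscosity, they use the multiplier $(\theta^{-p}-4)_+$ with Gronwall's inequality, the multiplier $(\theta-2)_+/\theta$, and bounds of the type \eqref{far}, all after bounding $v$ by the representation formula. What is new here is a single weight that can be used before any pointwise bound is known, and that leads to all of them.

The paper is arranged as follows. We bound $v$ in subsection \ref{sec-v}, $\theta$ in subsection \ref{sec-theta}, and the higher derivatives in subsection \ref{sec-high}. Theorem \ref{thm} is proved in Section \ref{sec-proof}.

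\vspace*{2mm}
\noindent\emph{Notations.}
We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\R)$ and $H^k(\R)$, and set
\[
U:=(v-1,u,\theta-1),\qquad \cD:=\|v_x\|_2+\|(u_x,\theta_x)\|_3,\qquad \phi(s):=s-\ln s-1.
\]
The relation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on $\alpha$ or on the time interval. In subsection \ref{sec-v}, $C$ depends only on $\Pi_0$, $V_0$, and $H(V_0)$. From subsection \ref{sec-theta} on, it depends only on $\Pi_0$, $V_0$, and $H(C_0)$. The letter $c$ denotes positive constants of the same kind. We often use $\|q\|_{L^\infty}^2\le\|q\|\|q_x\|$.

\section{A Priori Estimates}

For $T>0$, let
\begin{align*}
X(T):=\Big\{(v,u,\theta):\ &U\in C([0,T];H^3),\ (u_x,\theta_x)\in L^2(0,T;H^3),\\
&\inf_{[0,T]\times\R}\min\{v,\theta\}>0\Big\}.
\end{align*}
In this section, the hypotheses of Theorem \ref{thm} hold and $(v,u,\theta)\in X(T)$ solves \eqref{NS}--\eqref{initial}. The energy equation can be written as
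\begin{equation}\label{temp}
c_v\theta_t+Pu_x=\left[\frac{\kappa\theta_x}{v}\right]_x+\frac{\mu u_x^2}{v}.
\end{equation}
Put
\[
A:=\frac{\tilde\mu h(v)}{v},\qquad z:=Av_x,\qquad F:=\left[(\theta^\alpha-1)Au_x\right]_x.
\]
Since $A$ depends on $v$ alone, $z_t=(Au_x)_x$, and the momentum equation becomes
\begin{equation}\label{z}
(z-u)_t=P_x-F.
\end{equation}
The equations show that $U_t$ and $(z-u)_t$ lie in $L^2(0,T;H^2)$, which justifies the energy identities below.

The only a priori assumption, made throughout this section, is
\begin{equation}\label{apriori}
|\alpha|\le1,\qquad
\cS(T):=\sup_{[0,T]}\|\theta^\alpha-1\|_1+\int_0^T\left(\|F\|_2^2+\|F\|\|z\|\right)\dd t\le\frac12.
\end{equation}
It implies $\frac12\le\theta^\alpha\le\frac32$. Moreover, $Kh(v)\ge\max\{v,v^{-1}\}$ because $\ell_1,\ell_2\ge1$. Hence
\begin{equation}\label{A}
A\gtrsim1+v^{-2},\qquad A\lesssim\frac\mu v\lesssim A,\qquad A\lesssim\frac\kappa v\lesssim A.
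\end{equation}

\subsection{Pointwise bounds on specific volume}\label{sec-v}

All pointwise bounds will come from one inequality. Let $q>0$ with $q-1\in H^1$, let $\chi\ge0$ be continuous on $(0,\infty)$, and let $p\in\R$. Since $q\to1$ at infinity, the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{equation}\label{kanel}
\left|\int_1^{q(x)}\sqrt{\chi(s)}\,s^{-p}\dd s\right|^2
\le\left\|q^{-p}q_x\right\|^2\int_\R\chi(q)\qquad\text{for all }x\in\R.
\end{equation}

We define the weight and its potential by
\begin{equation}\label{m}
m(\theta):=
\begin{cases}
\frac14\theta^{-3},&0<\theta\le\frac12,\\[1mm]
\theta^{-1},&\frac12\le\theta\le4,\\[1mm]
\frac16\left(1+\theta^{-1/2}\right),&\theta\ge4,
\end{cases}
\qquad
\psi(\theta):=\int_1^\theta(1-m(s))\dd s.
\end{equation}
The function $m$ is continuous and decreasing, with $m(1)=1$ and
\begin{equation}\label{m1}
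\theta m\ge1,\qquad m\ge\tfrac16,\qquad -m'\ge\tfrac1{12}\theta^{-3/2}.
\end{equation}
The function $\psi$ is positive except at $1$. It is asymptotic to $\frac18\theta^{-2}$ at zero and to $\frac56\theta$ at infinity. Therefore
\begin{equation}\label{m2}
\psi(\theta)\gtrsim\theta+\theta^{-2}
\quad\text{and}\quad
\theta^2m(\theta)\lesssim(1+\theta)\psi(\theta)
\qquad\text{for }\theta\notin(\tfrac12,4).
\end{equation}

\begin{lemma}\label{L-ent}
Under \eqref{apriori},
\begin{equation}\label{ent}
\sup_{[0,T]}\int_\R\left[\phi(v)+u^2+\phi(\theta)+\psi(\theta)\right]
+\int_0^T\!\!\int_\R A\left[u_x^2+\frac{\theta_x^2}{\theta^{3/2}}\right]\lesssim1.
\end{equation}
Moreover, for $0\le p\le1$,
\begin{equation}\label{far}
(1+\theta(t,x))^{3-2p}\lesssim\left\|(\theta^{-p}\theta_x)(t)\right\|^2
\qquad\text{whenever }\theta(t,x)\notin(\tfrac12,4).
\end{equation}
\end{lemma}

\begin{proof}
Multiply $\eqref{NS}_1$, $\eqref{NS}_2$, and \eqref{temp} by $1-v^{-1}$, $u$, and $1-m(\theta)$, and integrate over $\R$:
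\begin{align*}
\ddt\int_\R\phi(v)&=\int_\R(1-v^{-1})u_x,\\
\ddt\int_\R\frac{u^2}2&=\int_\R\left[(P-1)u_x-\frac{\mu u_x^2}{v}\right],\\
\ddt\int_\R c_v\psi(\theta)&=\int_\R\left[(1-m)\left(\frac{\mu u_x^2}{v}-Pu_x\right)+\frac{m'\kappa\theta_x^2}{v}\right].
\end{align*}
With $\eta:=\phi(v)+\frac12u^2+c_v\psi(\theta)$, the sum is
\begin{equation}\label{id}
\ddt\int_\R\eta+\int_\R\frac{m\mu u_x^2-m'\kappa\theta_x^2}{v}
=\int_\R\frac{(\theta m-1)u_x}{v}.
\end{equation}

The same computation applies with $(1/\theta,\phi)$ in place of $(m,\psi)$. It is then the usual entropy identity, whose right-hand side vanishes. In both cases the initial value of $\int_\R\eta$ is $\lesssim\|U(0)\|^2\lesssim1$ by \eqref{data}. Since $\kappa/v\gtrsim1$, the usual identity gives
\begin{equation}\label{basic}
\sup_{[0,T]}\int_\R\phi(\theta)+\int_0^T\left\|\frac{\theta_x}\theta\right\|^2\dd t\lesssim1.
\end{equation}

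Now take $q=\theta$ and $\chi=\phi$ in \eqref{kanel}. If $\theta\le\frac12$, the integral on the left has modulus at least $\int_{1/2}^1\sqrt{\phi}>0$. If $\theta\ge4$, it is at least $\int_{\theta/2}^\theta\sqrt{\phi(s)}s^{-p}\dd s\gtrsim\theta^{3/2-p}$. This proves \eqref{far}.

We return to \eqref{id} with the weight \eqref{m}. By \eqref{A}, $\mu v\gtrsim1$, so
\[
\frac{(\theta m-1)u_x}{v}\le\frac{m\mu u_x^2}{2v}+C\,\frac{(\theta m-1)^2}{m}.
\]
The last term vanishes where $\frac12\le\theta\le4$. Elsewhere, \eqref{m1}, \eqref{m2}, and \eqref{far} with $p=1$ give
\[
\frac{(\theta m-1)^2}{m}\le\theta^2m\lesssim(1+\theta)\psi(\theta)
\lesssim\left\|\frac{\theta_x}\theta\right\|^2\psi(\theta).
\]
Using \eqref{A} and \eqref{m1} on the left of \eqref{id}, we obtain
\[
\ddt\int_\R\eta+c\int_\R A\left[u_x^2+\frac{\theta_x^2}{\theta^{3/2}}\right]
\lesssim\left\|\frac{\theta_x}\theta\right\|^2\int_\R\eta.
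\]
Gronwall's inequality and \eqref{basic} yield \eqref{ent}.
\end{proof}

The dissipation in \eqref{ent} is enough to bound the specific volume.

\begin{lemma}\label{L-v}
Under \eqref{apriori}, there is $C_0\in(0,V_0]$, depending only on $\Pi_0$, $V_0$, and $H(V_0)$, such that
\begin{gather}
C_0\le v\le C_0^{-1}\qquad\text{on }[0,T]\times\R,\label{v}\\
\sup_{[0,T]}\|v_x\|^2+\int_0^T\!\!\int_\R\left[\theta v_x^2+u_x^2+\frac{\theta_x^2}{\theta^{3/2}}\right]\lesssim1.\label{vx}
\end{gather}
\end{lemma}

\begin{proof}
Multiply \eqref{z} by $z$. Since $-\int_\R uz_t=\int_\R Au_x^2$, we get
\begin{equation}\label{zid}
\ddt\int_\R\left[\frac{z^2}2-uz\right]+\int_\R\frac{A\theta v_x^2}{v^2}
=\int_\R\left[Au_x^2-zF+\frac{z\theta_x}{v}\right].
\end{equation}
Only the last term needs attention. Where $\theta<4$,
\[
\frac{|z\theta_x|}{v}\le\frac{A\theta v_x^2}{2v^2}+\frac{A\theta_x^2}{2\theta}
\le\frac{A\theta v_x^2}{2v^2}+\frac{A\theta_x^2}{\theta^{3/2}}.
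\]
Where $\theta\ge4$, \eqref{far} with $p=\frac34$ gives $\theta^{3/4}\lesssim\|\theta^{-3/4}\theta_x\|$. As $1+v^{-2}\lesssim A$, it follows that
\[
\int_{\{\theta\ge4\}}\frac{|z\theta_x|}{v}
\lesssim\|z\|\left\|\frac{\theta_x}{v\theta^{3/4}}\right\|\left\|\frac{\theta_x}{\theta^{3/4}}\right\|
\lesssim\|z\|\int_\R\frac{A\theta_x^2}{\theta^{3/2}}.
\]
Integrate \eqref{zid} in time and use \eqref{apriori}, \eqref{ent}, and $\|z(0)\|\le\tilde\mu H(V_0)\Pi_0/V_0$. The result is
\[
\sup_{[0,T]}\|z\|^2+\int_0^T\!\!\int_\R\frac{A\theta v_x^2}{v^2}\lesssim1+\sup_{[0,T]}\|z\|,
\]
so the left-hand side is $\lesssim1$. In particular, $\|v_x\|+\|v_x/v\|\lesssim\|z\|\lesssim1$ by \eqref{A}.

Now \eqref{kanel}, with $q=v$, $\chi=\phi$, and $p=1$, shows that
\[
\left|\int_1^{v(t,x)}\frac{\sqrt{\phi(s)}}{s}\dd s\right|\lesssim1.
\]
This integral diverges both at zero and at infinity, which proves \eqref{v}. Then \eqref{vx} follows from the bounds just obtained and \eqref{ent}, since $A\gtrsim1$.
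\end{proof}

\subsection{Pointwise bounds on temperature}\label{sec-theta}

From now on, $h$ is evaluated only on $[C_0,C_0^{-1}]$. Note that $H(V_0)\le H(C_0)$ and $C_0^{-1}\le KH(C_0)$. All constants can therefore be taken to depend only on $\Pi_0$, $V_0$, and $H(C_0)$.

\begin{lemma}\label{L-theta}
Under \eqref{apriori}, we have $1\lesssim\theta\lesssim1$ on $[0,T]\times\R$, and
\begin{equation}\label{H1}
\sup_{[0,T]}\|U\|_1^2+\int_0^T\left[\|v_x\|^2+\|(u_x,\theta_x)\|_1^2\right]\dd t\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Both $u$ and $\theta$ solve an equation $q_t=(Bq_x)_x+f$, with
\[
(q,B,f)=\left(u,\ \frac\mu v,\ -P_x\right)
\quad\text{or}\quad
\left(\theta,\ \frac{\kappa}{c_vv},\ \frac{\mu u_x^2-\theta u_x}{c_vv}\right).
\]
In each case $B\gtrsim1$ and $\|B_x\|\lesssim\|v_x\|+\|(\theta^\alpha)_x\|\lesssim1$, by \eqref{apriori} and Lemma \ref{L-v}. Multiplication by $-q_{xx}$ gives
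\[
\ddt\|q_x\|^2+c\|q_{xx}\|^2\lesssim\|q_x\|^{1/2}\|q_{xx}\|^{3/2}+\|f\|\|q_{xx}\|.
\]
By Young's inequality,
\begin{equation}\label{par}
N(q):=\sup_{[0,T]}\|q_x\|^2+\int_0^T\|q_{xx}\|^2\dd t
\lesssim1+\int_0^T\left(\|q_x\|^2+\|f\|^2\right)\dd t.
\end{equation}

Let $M:=\sup_{[0,T]\times\R}\theta\in[1,\infty)$. From \eqref{vx},
\[
\int_0^T\|u_x\|^2\dd t\lesssim1,\qquad
\int_0^T\left(\|\theta_x\|^2+\|\theta v_x\|^2\right)\dd t\lesssim M^{3/2}.
\]
Thus \eqref{par} gives $N(u)\lesssim M^{3/2}$, and consequently
\[
\int_0^T\!\!\int_\R u_x^4\le\sup_{[0,T]}\|u_x\|^2\int_0^T\|u_x\|\|u_{xx}\|\dd t
\lesssim N(u)^{3/2}\lesssim M^{9/4}.
\]
Applying \eqref{par} to $\theta$, we find $N(\theta)\lesssim M^{3/2}+M^{9/4}+M^2\lesssim M^{9/4}$. Together with \eqref{far} for $p=0$, this yields
\[
M^3\lesssim1+N(\theta)\lesssim M^{9/4}.
\]
Hence $M\lesssim1$ and $N(u)+N(\theta)\lesssim1$.

For the lower bound, use \eqref{kanel} with $q=\theta$, $\chi=\psi$, and $p=0$. At any point where $\theta\le\frac12$, \eqref{m2} and \eqref{ent} give
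\[
\ln\frac1{2\theta}=\int_\theta^{1/2}\frac{\mathrm{d}s}{s}
\lesssim\int_\theta^1\sqrt{\psi(s)}\dd s\lesssim\|\theta_x\|\lesssim1.
\]
So $\theta\gtrsim1$. Finally, $\phi(s)\gtrsim(s-1)^2$ on the ranges of $v$ and $\theta$. Estimate \eqref{H1} now follows from \eqref{ent}, \eqref{vx}, and the bounds on $N(u)$ and $N(\theta)$.
\end{proof}

\subsection{Estimates of third-order derivatives}\label{sec-high}

We pass directly from $H^1$ to $H^3$. Moser's inequalities \cite[Proposition 2.1]{Majda} state that, for $k=2,3$, for $g,q\in H^k$, and for smooth $G$,
\begin{equation}\label{moser}
\begin{aligned}
\|\p^k(gq)-g\p^kq\|&\le C\left(\|g_x\|_{L^\infty}\|\p^{k-1}q\|+\|\p^kg\|\|q\|_{L^\infty}\right),\\
\|\p^kG(U)\|&\le C_G\|\p^kU\|.
\end{aligned}
\end{equation}
Here $C$ is absolute, and $C_G$ depends only on $\|U\|_{L^\infty}$ and on the $C^k$ norm of $G$ on a compact box containing the range of $U$. The first inequality is unchanged if a constant is added to $g$. In view of the pointwise bounds on $v$ and $\theta$, we obtain
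\begin{equation}\label{comm}
\|\p^k(gq)-g\p^kq\|\lesssim\|U_x\|_{L^\infty}\|\p^{k-1}q\|+\|\p^kU\|\|q\|_{L^\infty}
\end{equation}
whenever $g$ is one of $A$, $\mu/v$, $\kappa/v$, $P$, $1/v$, $\theta/v^2$. At most three derivatives of $h$ are involved.

\begin{lemma}\label{L-high}
Under \eqref{apriori},
\begin{equation}\label{H3}
\sup_{[0,T]}\|U\|_3^2+\int_0^T\cD^2\dd t\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Set $w:=z-u$ and
\[
n:=\|U_x\|,\qquad \Lambda:=\|(u_x,\theta_x)\|_{L^\infty},\qquad
\cR:=n^{1/12}\cD^{11/12}+\Lambda\|U_x\|_2.
\]
Then $n\le\|U_x\|_2\le\cD$. By \eqref{H1}, $n\lesssim1$ and $\int_0^T(n^2+\Lambda^2)\dd t\lesssim1$.

\vspace*{1mm}
\noindent{\bf Step 1.}
We show that $\cR$ bounds all lower-order terms. By interpolation,
\[
\|U_{xx}\|\lesssim n^{1/2}\|U_x\|_2^{1/2},\quad
\|U_x\|_{L^\infty}\lesssim n^{3/4}\|U_x\|_2^{1/4},\quad
\|\p^3(u,\theta)\|\lesssim n^{1/3}\cD^{2/3}.
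\]
It follows that
\begin{gather}
(1+\|U_x\|_{L^\infty})\left(\|U_{xx}\|+\|\p^3(u,\theta)\|\right)\lesssim n^{1/12}\cD^{11/12},\label{int1}\\
(1+\|U_x\|_{L^\infty})\|U_{xx}\|\lesssim n^{1/4}\|U_x\|_2^{3/4}\le\|U_x\|_2.\label{int2}
\end{gather}
Apply \eqref{comm} with $k=3$ to the diffusion terms, and with $k=2$ to $P_x=\theta_x/v-\theta v_x/v^2$, to $Pu_x$, and to $z=Av_x$:
\begin{gather}
\left\|\p^3\Big[\frac{\mu u_x}v\Big]-\frac\mu v\p^4u\right\|
+\left\|\p^3\Big[\frac{\kappa\theta_x}v\Big]-\frac\kappa v\p^4\theta\right\|
\lesssim\|U_x\|_{L^\infty}\|\p^3(u,\theta)\|+\Lambda\|U_x\|_2,\notag\\
\left\|\p^3P+\frac{\theta}{v^2}\p^3v\right\|+\|\p^2(Pu_x)\|
\lesssim\|\p^3(u,\theta)\|+\|U_x\|_{L^\infty}\|U_{xx}\|,\notag\\
\|\p^2w-A\p^3v\|\lesssim(1+\|U_x\|_{L^\infty})\|U_{xx}\|.\label{w}
\end{gather}
By \eqref{int1}, all three right-hand sides are $\lesssim\cR$.

For the viscous heating, an integration by parts gives $\|u_{xx}\|_{L^4}^2\le3\Lambda\|\p^3u\|$, so $\|\p^2(u_x^2)\|\lesssim\Lambda\|\p^3u\|$. Then \eqref{comm} with $q=u_x^2$, together with \eqref{int2}, gives
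\[
\left\|\p^2\Big[\frac{\mu u_x^2}{v}\Big]\right\|
\lesssim\Lambda\left(\|\p^3u\|+\|U_x\|_{L^\infty}\|U_{xx}\|\right)\lesssim\cR.
\]

\noindent{\bf Step 2.}
Differentiate \eqref{z}, $\eqref{NS}_2$, and \eqref{temp} twice in $x$. By Step 1,
\begin{align*}
\p^2w_t&=-\frac\theta{v^2}\p^3v-\p^2F+r_1,&
\p^2w&=A\p^3v+r_2,\\
\p^2u_t&=\frac\mu v\p^4u+\frac\theta{v^2}\p^3v+r_3,&
c_v\p^2\theta_t&=\frac\kappa v\p^4\theta+r_4,
\end{align*}
with $\|r_i\|\lesssim\cR$. Multiply the three evolution equations by $\p^2w$, $-\p^4u$, and $-\p^4\theta/c_v$, respectively, and integrate. Cauchy's inequality gives
\begin{align*}
\ddt\|\p^2w\|^2+c\|\p^3v\|^2&\lesssim\cR^2+\|F\|_2^2,\\
\ddt\|\p^3(u,\theta)\|^2+c\|\p^4(u,\theta)\|^2&\lesssim\cR^2+\|\p^3v\|^2.
\end{align*}
Let $E:=L\|\p^2w\|^2+\|\p^3(u,\theta)\|^2$, with a constant $L\ge1$ large enough to absorb the last term. Since $\cD\lesssim n+\|\p^3v\|+\|\p^4(u,\theta)\|$, we have
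\[
E'+c\cD^2\lesssim n^2+n^{1/6}\cD^{11/6}+\Lambda^2\|U_x\|_2^2+\|F\|_2^2.
\]
By \eqref{w} and \eqref{int2},
\[
\|U_x\|_2\lesssim n+\|\p^3U\|\lesssim1+E^{1/2}+\|U_x\|_2^{3/4},
\]
so $\|U_x\|_2^2\lesssim1+E$. After Young's inequality is applied to $n^{1/6}\cD^{11/6}$, we arrive at
\[
E'+c\cD^2\lesssim n^2+\|F\|_2^2+\Lambda^2(1+E).
\]
We have $E(0)\lesssim1$, and $n^2$, $\|F\|_2^2$, $\Lambda^2$ all have integrals $\lesssim1$ over $[0,T]$. Gronwall's inequality and \eqref{H1} give \eqref{H3}.
\end{proof}

We collect the estimates and observe that they improve \eqref{apriori} when $|\alpha|$ is small.

\begin{corollary}\label{cor}
There are $C_1,C_2\ge1$, depending only on $\Pi_0$, $V_0$, and $H(C_0)$, such that \eqref{apriori} implies
\begin{equation}\label{all}
C_0\le v\le C_0^{-1},\qquad C_1^{-1}\le\theta\le C_1,\qquad
\sup_{[0,T]}\|U\|_3^2+\int_0^T\cD^2\dd t\le C_1,
\end{equation}
and $\cS(T)\le C_2|\alpha|$. Also, $\cS(0)=\|\theta_0^\alpha-1\|_1\le C_2|\alpha|$ whenever $|\alpha|\le1$.
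\end{corollary}

\begin{proof}
Lemmas \ref{L-v}--\ref{L-high} give \eqref{all}. The function $s\mapsto s^\alpha-1$ vanishes at $1$, and its first three derivatives are $\lesssim|\alpha|$ in modulus on $[C_1^{-1},C_1]$. Hence $\|\theta^\alpha-1\|_3\lesssim|\alpha|$. Likewise $\|A-\tilde\mu h(1)\|_3\lesssim1$. As $H^3$ is an algebra,
\[
\|F\|_2\lesssim|\alpha|\|u_x\|_3\le|\alpha|\cD,\qquad \|z\|\lesssim\|v_x\|\le\cD.
\]
Thus $\cS(T)\lesssim|\alpha|\big(1+\int_0^T\cD^2\dd t\big)\lesssim|\alpha|$. The bound on $\cS(0)$ follows in the same way from \eqref{data} alone, since $V_0\le\theta_0\le1+\Pi_0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

The system consists of $v_t=u_x$ and a parabolic system for $(u,\theta)$ with the positive diagonal diffusion matrix $v^{-1}\operatorname{diag}(\mu,\kappa/c_v)$. The local theory of symmetric hyperbolic--parabolic systems therefore applies; see \cite[Theorem 2.9]{Kaw}, and also \cite{Serre}. We use it in the following form.

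\begin{lemma}\label{local}
Let $\mu$ and $\kappa$ be smooth positive functions of $(v,\theta)\in(0,\infty)^2$. For all $\lambda,\Pi>0$ there is $T_0>0$, depending only on $\lambda$, $\Pi$, and these functions, such that \eqref{NS}--\eqref{initial} has a solution in $X(T_0)$ whenever
\[
\|(v_0-1,u_0,\theta_0-1)\|_3\le\Pi,\qquad v_0\ge\lambda,\qquad\theta_0\ge\lambda.
\]
For each $T>0$ there is at most one solution in $X(T)$.
\end{lemma}

Take $C_0$ from Lemma \ref{L-v} and $C_2$ from Corollary \ref{cor}, and set
\[
\epsilon_0:=\frac1{4C_2}.
\]
Then $C_0$ and $\epsilon_0$ depend on the data as stated in Theorem \ref{thm}. Fix $|\alpha|\le\epsilon_0$.

\vspace*{2mm}
\noindent{\bf Step 1.} \emph{Global existence.}
By Lemma \ref{local}, there is a unique solution on a maximal interval $[0,T^*)$, and it belongs to $X(T)$ for every $T<T^*$. The function $\cS$ is continuous on $[0,T^*)$. By Corollary \ref{cor}, $\cS(0)\le\frac14$, and $\cS(T)\le\frac12$ implies $\cS(T)\le\frac14$. Hence $\cS\le\frac14$ on $[0,T^*)$, and \eqref{all} holds for every $T<T^*$.

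Lemma \ref{local} can therefore be applied at any time $t<T^*$, with a lifespan that does not depend on $t$. This forces $T^*=\infty$. Letting $T\to\infty$ in \eqref{all} gives \eqref{thm1}--\eqref{thm3}. Any solution with these properties lies in $X(T)$ for all $T$, so it coincides with ours.

\vspace*{2mm}
\noindent{\bf Step 2.} \emph{Large-time behavior.}
The equations and \eqref{all} give $\|U_t\|\lesssim\cD$. Consequently,
\[
\|U_x\|^2+\left|\ddt\|U_x\|^2\right|\le\|U_x\|^2+2\|U_{xx}\|\|U_t\|\lesssim\cD^2\in L^1(0,\infty),
\]
and so $\|U_x(t)\|\to0$ as $t\to\infty$. Since $\|U\|_{L^\infty}^2\le\|U\|\|U_x\|\lesssim\|U_x\|$, we obtain \eqref{thm4}. This proves Theorem \ref{thm}. \qed

\begin{thebibliography}{99}

\bibitem{CC}
S.~Chapman and T.~G. Cowling,
\emph{The Mathematical Theory of Non-uniform Gases}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{DG}
W.~Dong and Z.~Guo,
\emph{Cauchy problem for the Navier--Stokes equations with temperature-dependent transport coefficients and large data}, 2025; as cited in \cite{WZh}.

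\bibitem{F}
E.~Feireisl,
\emph{Dynamics of Viscous Compressible Fluids},
Oxford University Press, 2004.

\bibitem{J99}
S.~Jiang,
\emph{Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains},
Comm. Math. Phys., 200 (1999), pp.~181--193.

\bibitem{Kanel}
Ya.~I. Kanel$'$,
\emph{A model system of equations for the one-dimensional motion of a gas},
Differ. Uravn., 4 (1968), pp.~721--734.

\bibitem{Kaw}
S.~Kawashima,
\emph{Systems of a Hyperbolic-Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics},
doctoral thesis, Kyoto University, 1983.

\bibitem{K82}
A.~V. Kazhikhov,
\emph{Cauchy problem for viscous gas equations},
Siberian Math. J., 23 (1982), pp.~44--49.

\bibitem{KS}
A.~V. Kazhikhov and V.~V. Shelukhin,
\emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas},
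J. Appl. Math. Mech., 41 (1977), pp.~273--282.

\bibitem{LL}
J.~Li and Z.~Liang,
\emph{Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data},
Arch. Ration. Mech. Anal., 220 (2016), pp.~1195--1208.

\bibitem{LX}
K.~Li and X.~Xu,
\emph{Large-time behavior of solutions to compressible Navier--Stokes system in unbounded domains with degenerate heat-conductivity and large data},
arXiv:2407.12785.

\bibitem{LYZZ}
H.~Liu, T.~Yang, H.~Zhao, and Q.~Zou,
\emph{One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data},
SIAM J. Math. Anal., 46 (2014), pp.~2185--2228.

\bibitem{Majda}
A.~Majda,
\emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables},
Springer, 1984.

\bibitem{Serre}
D.~Serre,
\emph{Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$},
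Contemp. Math., 526 (2010), pp.~339--358.

\bibitem{SZZ}
Y.~Sun, J.~Zhang, and X.~Zhao,
\emph{Nonlinearly exponential stability for the compressible Navier--Stokes equations with temperature-dependent transport coefficients},
J. Differential Equations, 286 (2021), pp.~676--709.

\bibitem{WZh}
H.~Wang and R.~Zhang,
\emph{Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data},
arXiv:2609.24435.

\bibitem{WZ}
T.~Wang and H.~Zhao,
\emph{One-dimensional compressible heat-conducting gas with temperature-dependent viscosity},
Math. Models Methods Appl. Sci., 26 (2016), pp.~2237--2275; arXiv:1505.05252.

\end{thebibliography}

\end{document}
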